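\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

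\title{\bf Uniform lower bounds for unitary matrix elements in canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that whenever a unitary matrix makes two fibres of the Gelfand-Zetlin
system meet, it has a matrix element in the Gelfand-Zetlin basis which is at
most polynomially small, at bounded distance from these fibres. The constants
depend only on the size of the matrix, and nothing is assumed on the highest
weight, the fibres or their intersection. This gives a necessary and sufficient
criterion for intersection in terms of representation theory. We also determine
the exponential decay rate for disjoint integral fibres, and prove the analogous
lower bound for the $6j$-symbols of the unitary group.
\end{abstract}

\section{Introduction}

Fix an integer $n\geq 2$, and let $V_\lambda$ be the irreducible unitary
representation of $U(n)$ with highest weight
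$\lambda=(\lambda_1\geq\dots\geq\lambda_n)\in\Z^n$. Restriction along
\begin{equation}\label{chain}
U(n)\supset U(n-1)\supset\cdots\supset U(1)
\end{equation}
splits $V_\lambda$ into lines, spanned by the orthonormal
\emph{Gelfand-Zetlin basis} $\{e_\nu\}_{\nu\in\Gamma_\lambda}$. Its index set
$\Gamma_\lambda$ consists of the integral points, or \emph{patterns}, of the
polytope
\begin{equation}
\Delta_\lambda=\big\{(\nu^{(k)}_i)_{1\leq i\leq k\leq n-1}~\big|~
\nu_i^{(k+1)}\geq\nu_i^{(k)}\geq\nu_{i+1}^{(k+1)}\big\}\,,
\qquad\text{where }\nu^{(n)}:=\lambda\,.
\end{equation}
The classical counterpart of $V_\lambda$ is the coadjoint orbit $X_\lambda$ of
Hermitian matrices with spectrum $\lambda$. The counterpart of the basis is the
\emph{Gelfand-Zetlin system} $M:X_\lambda\to\Delta_\lambda$ of Guillemin and
Sternberg \cite{GS83}, which lists the ordered eigenvalues of the leading
principal submatrices. We write $\Lambda_v:=M^{-1}(v)$ for its fibres, and for
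$g\in U(n)$ we consider the compact set of \emph{classical transitions}
\begin{equation}
T_\lambda(g):=\{(M(x),M(gxg^{-1}))~|~x\in X_\lambda\}
=\{(v,w)~|~g\Lambda_v\cap\Lambda_w\neq\emptyset\}\,.
\end{equation}

Ioos proved in \cite[Th.\,1.1]{Ioo24} that for regular weights and interior
points $v,w\in\Delta_\lambda$, the matrix elements of $g$ attached to $(v,w)$
decrease rapidly in the semiclassical limit if $g\Lambda_v\cap\Lambda_w$ is
empty, and he computed their asymptotics if this intersection is transverse.
For the projective space, he also treated clean intersections
\cite[Th.\,1.2]{Ioo24}. He proposed to use matrix elements as a criterion for
the intersection to be non-empty, with the non-displaceability of Lagrangian
submanifolds by $U(n)$ in view. Such a criterion needs a lower bound at an
arbitrary intersection, about which the stationary phase formula says nothing.
Our first main result provides this bound. Set
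\begin{equation}\label{mdef}
m:=2\sum_{k=1}^{n-1}k^2=\frac{n(n-1)(2n-1)}{3}\,.
\end{equation}

\begin{theorem}\label{mainth}
There exist $R,c,C>0$, depending only on $n$, such that the following holds for
every highest weight $\lambda$ and every $g\in U(n)$.

For every $(v,w)\in T_\lambda(g)$, there exist $\nu,\nu'\in\Gamma_\lambda$ with
\begin{equation}\label{mainlow}
|\nu-v|\leq R\,,\qquad|\nu'-w|\leq R\,,\qquad
|\ip{ge_\nu,e_{\nu'}}|\geq c\,(1+|\lambda|)^{-m}\,.
\end{equation}
Conversely, for all $\nu,\nu'\in\Gamma_\lambda$ we have
\begin{equation}\label{mainup}
|\ip{ge_\nu,e_{\nu'}}|\leq C(1+|\lambda|)^C
\exp\Big(-c\,\frac{\dist((\nu,\nu'),T_\lambda(g))^2}{1+|\lambda|}\Big)\,.
\end{equation}
\end{theorem}

The new statement is \eqref{mainlow}, while \eqref{mainup} is a large deviation
estimate of a familiar kind. Theorem \ref{mainth} is not asymptotic. It covers
singular weights, irrational points and non-toric fibres, and it is uniform
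across all caustics. In particular, it applies to the $\rho$-shifted weights
used in \cite{Ioo24}.

To state the resulting criterion, set for $v,w\in\Delta_\lambda$ and $p\in\N^*$
\begin{equation}
E_p^R(g,v,w):=\max\big\{|\ip{ge_\nu,e_{\nu'}}|~\big|~
\nu,\nu'\in\Gamma_{p\lambda},\ |\nu-pv|\leq R,\ |\nu'-pw|\leq R\big\}\,.
\end{equation}
The number of terms in this maximum is bounded in terms of $n$ and $R$ only.

\begin{cor}\label{criterion}
Let $R$ be at least the constant of Theorem \ref{mainth}. For all $\lambda$,
all $v,w\in\Delta_\lambda$ and all $g\in U(n)$, the following are equivalent:
\begin{enumerate}
\item $g\Lambda_v\cap\Lambda_w\neq\emptyset$;
\item $E_p^R(g,v,w)\geq c\,(1+p|\lambda|)^{-m}$ for every $p\in\N^*$;
\item $E_p^R(g,v,w)$ does not decay exponentially as $p\to+\infty$.
\end{enumerate}
In particular, no element of $U(n)$ displaces $\Lambda_v$ if and only if
$\inf_{g,p}\,p^m E_p^R(g,v,v)>0$.
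\end{cor}

Thus the non-displaceability theorems of Floer theory become uniform
inequalities in representation theory. This applies to the Clifford torus
\cite{BEP04,Cho04}, to the torus fibres of Nishinou, Nohara and Ueda
\cite{NNU10}, and to the non-toric fibres of Cho, Kim and Oh \cite{CKO19}.
For instance, the non-displaceability of the Clifford torus by $U(n)$ is
equivalent to the following statement on polynomials of degree $pn$ on $\C^n$.
For every $g$ and every $p$, there are two normalized monomials, with all
exponents at bounded distance from $p$, between which the matrix element of $g$
has modulus at least $c\,p^{-m}$.

A window of positive size $R$ is needed in \eqref{mainlow}. For $n=2$,
$\lambda=(2,0)$ and $v=w=1$, the two fibres are great circles and always meet,
but $\ip{ge_{pv},e_{pw}}$ is a Legendre polynomial up to a phase, and has
zeros. A polynomial loss is needed as well, since the mean of
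$|\ip{ge_\nu,e_{\nu'}}|^2$ over $U(n)$ is $1/\dim V_\lambda$. We have not tried
to optimize $m$ or to compute $R$ and $c$, and we do not obtain a new proof of
the non-displaceability theorems themselves.

Our second main result determines how small the matrix elements are when the
fibres are disjoint. For $v,w\in\Gamma_\lambda$ and $g\in U(n)$, formula
\eqref{fdef} below defines an explicit product of powers of minors $f_{g,v,w}$
on the $m$-dimensional group $G=\prod_{k<n}U(k)^2$. Set
\begin{equation}\label{kappaintro}
\kappa(f_{g,v,w}):=\inf_\Sigma\,\max_\Sigma|f_{g,v,w}|\,,
\end{equation}
where $\Sigma$ runs over the cycles homologous to $G$ in its complexification.

\begin{theorem}\label{rateth}
For every $\lambda$ there exists $R_\lambda>0$ such that for all
$R\geq R_\lambda$, all $v,w\in\Gamma_\lambda$ and all $g\in U(n)$, the
following limit exists and satisfies
\begin{equation}
\lim_{p\to+\infty}E_p^R(g,v,w)^{1/p}=\kappa(f_{g,v,w})\,.
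\end{equation}
It equals $1$ if $g\Lambda_v\cap\Lambda_w\neq\emptyset$, and is less than $1$
otherwise.
\end{theorem}

Theorem \ref{mainth} is a special case of Theorem \ref{chainth}, which compares
two arbitrary chains of products of unitary groups and allows multiplicities.
Another special case concerns $6j$-symbols. Let $I$ run over
$\{1,2,3,12,23,123\}$, and let $\mu_I$ be highest weights of $U(n)$. Write
$\Pi_I$ for the projection of $V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3}$ onto
the isotypic component of type $\mu_I$, for the diagonal action on the factors
in $I$. The operator norm of the corresponding $6j$-symbol is
$\|\Pi_{23}\Pi_{12}\Pi_{123}\|$.

\begin{theorem}\label{sixjth}
There exist $R,c>0$, depending only on $n$, with the following property. For
any Hermitian $n\times n$ matrices $Y_1,Y_2,Y_3$, there are highest weights
$\mu_I$, each within distance $R$ of the ordered spectrum of
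$\sum_{i\in I}Y_i$, such that
\begin{equation}
\|\Pi_{23}\Pi_{12}\Pi_{123}\|\geq c\,(1+|Y_1|+|Y_2|+|Y_3|)^{-4n^2}\,.
\end{equation}
\end{theorem}

Describing the possible six-tuples of spectra is the \emph{tetrahedral Horn
problem} of Alekseev, Christandl and Fraser \cite{ACF25}. Following Christandl,
\c{S}ahino\u{g}lu and Walter \cite{CSW18}, they show that each such six-tuple is
a limit of rescaled weights along which the $6j$-symbol is at most polynomially
small. Theorem \ref{sixjth} replaces this convergence by a universally bounded
error, at the price of a larger exponent. The method of these works is the
concentration of measure of Keyl and Werner \cite{KW01}, which locates a large
matrix element only to within about $\sqrt{|\lambda|\log|\lambda|}$. The methods
behind \cite{Ioo24}, due to Borthwick, Paul and Uribe \cite{BPU98}, Charles
\cite{Cha03} and Ioos \cite{Ioo22}, reach individual matrix elements but require
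clean intersections. Charles and Polterovich \cite{CP18} deduce displacement
from the near orthogonality of mixed states spread above the quantum scale, and
they show that a single Lagrangian state can be made orthogonal to itself
without being displaced.

In Section \ref{dualsec}, we prove the analytic result on which everything
rests, Theorem \ref{dualth}. It bounds from below the integral of a product of
large powers against a suitable amplitude of bounded degree, in terms of a
min-max value as in \eqref{kappaintro}. For one fixed real analytic phase, it is
known that a critical point prevents rapid decrease for some smooth amplitude.
This is due to Malgrange \cite{Mal74} in the isolated case and to Jeddi
\cite{Jed02} in general, see also \cite{Bar03}. The growth of integrals of
powers over a torus was studied by Duistermaat and van der Kallen \cite{DvdK98}.
What we need in addition is uniformity, both in the phase and in the degree of
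the amplitude. We obtain it by pairing the compact group with a dual cycle, and
by writing their intersection number, a non-zero integer, as a combination of
the integrals to be estimated. This is the principle of the twisted period
relations of Cho and Matsumoto \cite{CM95}. We implement it with the weighted
integral formulas of Berndtsson and Andersson \cite{BA82,And03}, and control
the dual cycle by o-minimality.

In Section \ref{chainsec}, we use coherent vectors to express matrix elements
as integrals of this type. A classical transition then becomes a critical point
up to a bounded error, and an amplitude of bounded degree becomes a bounded
shift of the weights. In Section \ref{GZsec}, we deduce the results stated
above.

\section{Integrals of large powers over unitary groups}\label{dualsec}

In this section, $G$ is any product of unitary groups and $m\geq1$ is its
dimension. The letters $c,C$ denote positive constants which may change from
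line to line.

\subsection{The duality inequality}

The complexification $G_\C$ is the open set $\{\Det\neq0\}$ of $\C^m$, where
$\Det$ is the product of the determinants of the factors. Let
$\cR=\C[x_1,\dots,x_m,\Det^{-1}]$ be its ring of regular functions. Restriction
to $G$ identifies $\cR$ with the span of the matrix coefficients of $G$, which
is stable under complex conjugation. We endow $\cR$ with the norm
$\|Q\|:=\max_G|Q|$. The Haar measure $\dd k$ of $G$ is the restriction of a
holomorphic $m$-form on $G_\C$, and $\dd x_1\wedge\dots\wedge\dd x_m$ is the
product of this form with an element of $\cR$. We measure the distance to
infinity in $G_\C$ by the proper function
\begin{equation}
\ip{y}:=\Big(\sum_{s=0}^{m+1}|\phi_s(y)|^2\Big)^{1/2}\,,\qquad
(\phi_0,\dots,\phi_{m+1}):=(1,y_1,\dots,y_m,\Det(y)^{-1})\,.
\end{equation}

\begin{defi}
For $\Psi\in\cR$, we set $\kappa(\Psi):=\inf_\Sigma\max_\Sigma|\Psi|$, where
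$\Sigma$ runs over the smooth singular $m$-cycles with rational coefficients
which are homologous to $G$ in $G_\C$.
\end{defi}

Note that $\kappa(\Psi^p)=\kappa(\Psi)^p$. By Stokes' formula, for each such
$\Sigma$ there is $C_\Sigma>0$ with
\begin{equation}\label{easy}
\Big|\int_G Q\,\dd k\Big|\leq C_\Sigma\max_\Sigma|Q|
\quad\text{for all }Q\in\cR\,.
\end{equation}
The following result is a uniform converse to this estimate.

\begin{theorem}\label{dualth}
For every finite-dimensional subspace $B\subset\cR$ and every $N\in\N^*$, there
exist a finite-dimensional subspace $A\subset\cR$ and $c>0$ such that for all
$f_1,\dots,f_N\in B$ with $\|f_i\|\leq1$ and all $a\in\N^N$,
\begin{equation}\label{dualfla}
\max_{Q\in A,\ \|Q\|\leq1}\Big|\int_G Q\prod_{i=1}^Nf_i^{a_i}\,\dd k\Big|
\geq\frac{c}{(1+|a|)^{m}}\ \kappa\Big(\prod_{i=1}^Nf_i^{a_i+2m}\Big)\,.
\end{equation}
\end{theorem}

The proof occupies the next three subsections. Throughout, we write
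\begin{equation}
F:=\prod_{i=1}^Nf_i^{a_i}\,,\qquad\Psi:=\prod_{i=1}^Nf_i^{a_i+2m}\,,\qquad
\kappa:=\kappa(\Psi)\,,
\end{equation}
and we assume $\kappa>0$, as there is nothing to prove otherwise.

\subsection{Dual cycles}

The structure $\R_{\exp}$, in which the real powers $(t,a)\mapsto t^a$ are
definable, is o-minimal by a theorem of Wilkie \cite{Wil96}. We use three
properties of its definable sets.
\begin{itemize}
\item[(O1)] The parameter space of a definable family of pairs of compact sets
splits into finitely many definable pieces, over each of which the family is
definably homeomorphic to a constant family of pairs of finite simplicial
complexes \cite[Chap.\,8 and 9]{vdD98}.
\item[(O2)] In a definable family of sets of dimension at most $k$, the
$k$-dimensional Hausdorff measure inside a ball of radius $s$ is at most $Cs^k$,
with $C$ depending only on the family. This follows from the Cauchy-Crofton
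formula, since the finite intersections with affine subspaces have bounded
cardinality \cite[Chap.\,3]{vdD98}.
\item[(O3)] A compact definable set has a definable triangulation, compatible
with finitely many given definable subsets, whose realization map is of class
$C^1$ \cite{CzP18}.
\end{itemize}

\begin{prop}\label{cycleprop}
There exists $C>0$, depending only on $G$, $B$ and $N$, such that for every
$r>\max_G\ip{\cdot}$ there is an $m$-chain $\Sigma_r$ of class $C^1$ with
integer coefficients, satisfying the following properties:
\begin{enumerate}
\item $\Sigma_r\subset\{|\Psi|\geq\kappa\}$ and
$\partial\Sigma_r\subset\{\ip{y}=r\}$;
\item the intersection number $G\cdot\Sigma_r$ is not zero;
\item counted with multiplicities, the volume of $\Sigma_r\cap\{|y|\leq s\}$ is
at most $Cs^m$ for all $s>0$, and the volume of $\partial\Sigma_r$ is at most
$Cr^{m-1}$.
\end{enumerate}
\end{prop}

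\begin{proof}
Consider the oriented $2m$-manifold $O=\{\ip{y}<r\}$ and the compact sets
\begin{equation}
Z=\{|\Psi(y)|\geq\kappa,\ \ip{y}\leq r\}\,,\qquad Z'=Z\setminus O\,.
\end{equation}
By definition of $\kappa$, the group $G$ is not homologous to a cycle in
$O\setminus Z$, so its class in $H_m(O,O\setminus Z;\Q)$ is not zero. By
Alexander-Lefschetz duality, the intersection pairing between this space and
$H_m(Z,Z';\Q)$ is perfect. Hence any family of relative cycles spanning
$H_m(Z,Z';\Q)$ contains one whose intersection number with $G$ is not zero.

Now regard $(f_i)\in B^N$, $a\in[0,\infty)^N$, $\kappa>0$ and $r>0$ as
independent parameters. The pairs $(Z,Z')$ then form a single definable family.
For each of the finitely many simplicial pairs given by (O1), fix finitely many
integral simplicial relative $m$-cycles spanning its rational homology in degree
$m$. We take for $\Sigma_r$ the image in $Z$ of one of these with
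$G\cdot\Sigma_r\neq0$. Its number of simplices and its coefficients are bounded
independently of the parameters. The images of its simplices and of their faces
belong to finitely many definable families, so that (O2) gives the volume
bounds. Finally, by (O3) we can subdivide $\Sigma_r$ into injective simplices of
class $C^1$, which changes neither its class nor its volume.
\end{proof}

\subsection{A weighted integral formula}

We recall the construction of \cite{BA82,And03}, in the version for the full
exterior derivative that we need. Let $\Omega\subset G_\C$ be open, and write
$z:=x-y\in\C^m$ for $(x,y)\in G_\C\times\Omega$. Let $\mathcal A$ be the algebra
obtained from the smooth differential forms on $G_\C\times\Omega$ by adjoining
odd variables $\theta_1,\dots,\theta_m$ and dividing by the ideal generated by
$\dd z_1,\dots,\dd z_m$. Let $D$ be the odd derivation of $\mathcal A$ which
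equals $\dd$ on forms and satisfies $D\theta_j=z_j$. Then $D^2=0$. For
$\alpha\in\mathcal A$, let $[\alpha]$ be the wedge product of the coefficient of
$\theta_1\cdots\theta_m$ in $\alpha$ with $\dd z_1\wedge\dots\wedge\dd z_m$.
This is a well-defined differential form, and
\begin{equation}\label{Dd}
[D\alpha]=\dd[\alpha]\,.
\end{equation}
To a smooth map $H:G_\C\times\Omega\to\C^m$ we attach the even element
\begin{equation}
W_H:=1+D(H\cdot\theta)=1+H\cdot z+\dd H\cdot\theta\,,
\end{equation}
where the dot is the standard bilinear pairing. A \emph{weight} is a finite
product of such elements. Outside the diagonal, we set
\begin{equation}
b:=\frac{\bar z\cdot\theta}{|z|^2}\,,\qquad\beta:=b\,(Db)^{-1}\,.
\end{equation}
This makes sense because $Db-1$ is nilpotent, and we have $D\beta=1$. The
$(2m-1)$-form $[\beta]$ is the pullback by $z$ of the Bochner-Martinelli form
on $\C^m\setminus\{0\}$. The latter is closed, and in this normalization its
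integral over the unit sphere has modulus $(2\pi)^m$.

\begin{prop}\label{weightprop}
For any weight $W$ and any $m$-chain $\Sigma\subset\Omega$ of class $C^1$ whose
boundary does not meet $G$, we have
\begin{equation}\label{weightfla}
(2\pi)^m\,|G\cdot\Sigma|\leq\Big|\int_{G\times\Sigma}[W]\Big|
+\Big|\int_{G\times\partial\Sigma}[\beta W]\Big|\,.
\end{equation}
\end{prop}

\begin{proof}
Since $(1+D\eta)(1+D\eta')=1+D(\eta+\eta'+\eta D\eta')$, we can write
$W=1+D\eta$ with $\eta$ smooth on $G_\C\times\Omega$. Outside the diagonal, we
then have $\beta W=\beta+\eta-D(\beta\eta)$. By \eqref{Dd}, this gives
\begin{equation}
[W]=\dd[\eta]\,,\qquad[\beta W]=[\beta]+[\eta]-\dd[\beta\eta]\,.
\end{equation}
We integrate the second identity over the cycle $G\times\partial\Sigma$, which
avoids the diagonal. The last term contributes zero, and $[\eta]$ contributes
$\pm\int_{G\times\Sigma}[W]$ by Stokes' formula. The integral of $[\beta]$ has
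modulus $(2\pi)^m$ times that of the linking number of $G$ and $\partial\Sigma$
in $\C^m$, which is $\pm\,G\cdot\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{dualth}}

For $f\in\cR$, choose a regular map $h_f:G_\C\times G_\C\to\C^m$, depending
linearly on $f$, such that $f(x)-f(y)=h_f(x,y)\cdot z$. Such a map exists for
polynomials and for $\Det^{-1}$, hence for their products. Take
$\Omega=\{\Psi\neq0\}$, on which no $f_i$ vanishes, and set
\begin{equation}
H_i:=\frac{h_{f_i}(x,y)}{f_i(y)}\quad(1\leq i\leq N)\,,\qquad
H_0:=\frac{1}{\ip{y}^{2}}\sum_s\overline{\phi_s(y)}\,h_{\phi_s}(x,y)\,.
\end{equation}
All these maps are regular in $x$, and they satisfy
\begin{equation}\label{scalarparts}
1+H_i\cdot z=\frac{f_i(x)}{f_i(y)}\,,\qquad
1+H_0\cdot z=\frac{1}{\ip{y}^{2}}\sum_s\overline{\phi_s(y)}\,\phi_s(x)\,.
\end{equation}
For $x\in G$, the last expression is $O(\ip{y}^{-1})$. Given an integer
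$L\geq m$, to be chosen below, we use the weight
\begin{equation}
W:=W_{H_0}^{L}\prod_{i=1}^NW_{H_i}^{a_i+m}\,.
\end{equation}

The element $\sigma_i:=\big(f_i(y)\,\dd h_{f_i}-h_{f_i}\,\dd f_i(y)\big)\cdot\theta$
has regular coefficients, and $\dd H_i\cdot\theta=\sigma_i/f_i(y)^2$. Since any
product of more than $m$ variables $\theta_j$ vanishes, the binomial formula
gives
\begin{equation}\label{binom}
\begin{split}
W_{H_i}^{a_i+m}&=\frac{f_i(x)^{a_i}}{f_i(y)^{a_i+2m}}
\sum_{k=0}^m\binom{a_i+m}{k}\big(f_i(x)f_i(y)\big)^{m-k}\sigma_i^k\,,\\
W_{H_0}^L&=\sum_{k=0}^m\binom{L}{k}(1+H_0\cdot z)^{L-k}(\dd H_0\cdot\theta)^k\,.
\end{split}
\end{equation}
In the product of these sums, only terms of total degree at most $m$ in $\theta$
survive. In each of them, the product of the binomial coefficients involving $a$
is at most $C(1+|a|)^m$. We deduce that
\begin{equation}\label{Wtilde}
W=\frac{F(x)}{\Psi(y)}\,\widetilde W\,,
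\end{equation}
where $\widetilde W$ involves only $\dd x,\dd y,\dd\bar y$ and $\theta$, and has
the following property. For fixed $y$, its coefficients are functions of $x$
belonging to a finite-dimensional space $A_0\subset\cR$, with norm at most
\begin{equation}\label{coefbound}
C\,(1+|a|)^m\,\ip{y}^{e-L}\,.
\end{equation}
Here $A_0$ and $C$ depend only on $G,B,N,L$. The exponent $e$ depends only on
$G,B,N$, because by \eqref{scalarparts} and \eqref{binom}, each additional
factor $W_{H_0}$ contributes a factor $O(\ip{y}^{-1})$. We fix an integer
$L\geq e+m+1$ with $L\geq m$, and apply Proposition \ref{weightprop} to the
chains $\Sigma_r$ of Proposition \ref{cycleprop}.

We first estimate the boundary term. For $r$ large, $|z|$ is bounded away from
zero on $G\times\partial\Sigma_r$, so the coefficients of $\beta$ are bounded
there. Using $|F|\leq1$ on $G$ and $|\Psi|\geq\kappa$ on $\Sigma_r$, we get
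\begin{equation}\label{bdry}
\Big|\int_{G\times\partial\Sigma_r}[\beta W]\Big|
\leq C\,\kappa^{-1}(1+|a|)^m\,r^{e-L+m-1}\xrightarrow{~r\to+\infty~}0\,.
\end{equation}

In the main term, only the part of $[W]$ of degree $m$ in $x$ contributes, and
this part is a multiple of $\dd x_1\wedge\dots\wedge\dd x_m$. By \eqref{Wtilde}
and \eqref{coefbound}, its restriction to $G\times\Omega$ can be written
\begin{equation}
\sum_t Q_t(x)F(x)\,\dd k\wedge\gamma_t(y)\,,\qquad
|\gamma_t(y)|\leq\frac{C(1+|a|)^m}{|\Psi(y)|\,\ip{y}^{m+1}}\,.
\end{equation}
Here the $\gamma_t$ are $m$-forms on $\Omega$, and $\{Q_t\}$ is a normalized
basis of a finite-dimensional space $A\subset\cR$ which depends only on $G,B,N$.
As $\ip{y}\geq\max(1,|y|)$, the volume bound of Proposition \ref{cycleprop},
summed over dyadic shells, shows that the integral of $\ip{y}^{-m-1}$ over
$\Sigma_r$ is at most $C$. Therefore
\begin{equation}\label{mainterm}
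\Big|\int_{G\times\Sigma_r}[W]\Big|\leq C\,\kappa^{-1}(1+|a|)^m\,
\max_t\Big|\int_GQ_tF\,\dd k\Big|\,.
\end{equation}
Since $G\cdot\Sigma_r$ is a non-zero integer, the left-hand side of
\eqref{weightfla} is at least $(2\pi)^m$. Letting $r\to+\infty$, we get
\eqref{dualfla} from \eqref{bdry} and \eqref{mainterm}. \qed

\subsection{Critical points}

We use Laplace's method in the following form \cite[Th.\,7.7.5]{Hor90}. Let
$\Phi$ be a smooth function on a compact $k$-dimensional manifold with a smooth
positive density. If $\Phi(x_0)=1$, $\dd\Phi(x_0)=0$ and
$|\Phi|\leq1-c\dist(\cdot,x_0)^2$, then
\begin{equation}\label{laplace}
\int\Phi^p\sim c_\Phi\,p^{-k/2}\quad\text{as }p\to+\infty\,,
\quad\text{with }c_\Phi\neq0\,.
\end{equation}
We also fix $\varepsilon>0$ so small that the function
$q(k):=1-\varepsilon|k-1|^2$ is non-negative on $G$. Here $|\cdot|$ is the
Hilbert-Schmidt norm, so that $q\in\cR$.

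\begin{prop}\label{critprop}
If $\Psi\in\cR$ satisfies $\|\Psi\|=\Psi(1)=1$ and $\dd\Psi(1)=0$, then
$\kappa(\Psi)=1$.
\end{prop}

\begin{proof}
Clearly $\kappa(\Psi)\leq1$. If $\max_\Sigma|\Psi|<1$ for some cycle $\Sigma$
homologous to $G$, then $\max_\Sigma|q\Psi^s|<1$ for some $s\in\N$. By
\eqref{easy}, the integrals $\int_G(q\Psi^s)^p\,\dd k$ then decay exponentially
in $p$. This contradicts \eqref{laplace} for $\Phi=q\Psi^s$.
\end{proof}

\begin{cor}\label{critcor}
For every finite-dimensional $B\subset\cR$, every $N\in\N^*$ and every $C_0>0$,
there exist a finite-dimensional $A\subset\cR$ and $c>0$ with the following
property. Let $F=\prod_{i=1}^Nf_i^{a_i}$ with $a\in\N^N$, $f_i\in B$ and
$\|f_i\|=f_i(1)=1$, and assume that $|\dd F(1)|\leq C_0$. Then there is
$Q\in A$ with $\|Q\|\leq1$ and
\begin{equation}
\Big|\int_GQF\,\dd k\Big|\geq c\,(1+|a|)^{-m}\,.
\end{equation}
\end{cor}

\begin{proof}
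As $|f_i|$ is maximal at $1$, the form $\dd f_i(1)$ is purely imaginary on the
Lie algebra $\mathfrak g$ of $G$. It is also bounded in terms of $B$. So
$\ell:=\sum_i(a_i+2m)\,\dd f_i(1)$ is purely imaginary and bounded in terms of
$G,B,N,C_0$. For $\zeta\in\mathfrak g$ with $|\zeta|^2\leq\varepsilon$, the
function
\begin{equation}
f_0(k):=q(k)+i\Re\Tr\big(\zeta^*(k-1)\big)
\end{equation}
lies in a fixed finite-dimensional subspace of $\cR$. On $G$ it satisfies
$|f_0|^2\leq q+|\zeta|^2|k-1|^2\leq1=f_0(1)$, and its differential at $1$ is
$i\Re\Tr(\zeta^*\,\cdot)$. We can therefore fix $a_0\in\N$ depending only on
$G,B,N,C_0$, and then choose $\zeta$ such that $(a_0+2m)\,\dd f_0(1)=-\ell$.
Proposition \ref{critprop} gives $\kappa(\prod_{i=0}^Nf_i^{a_i+2m})=1$. It
remains to apply Theorem \ref{dualth} to $f_0,\dots,f_N$, and to absorb the
factor $f_0^{a_0}$ in $Q$.
\end{proof}

\section{Quantization of chains of subgroups}\label{chainsec}

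In this section, every group is isomorphic to a product of unitary groups. We
identify the dual of its Lie algebra with tuples of Hermitian matrices through
$x(\zeta)=-i\Tr(x\zeta)$. Hermitian products are linear in the first variable.

\subsection{Coherent vectors and chains}

Let $V_\nu$ be the irreducible representation with highest weight $\nu$ of such
a group $K$, and let $\psi_\nu\in V_\nu$ be a unit highest weight vector. For
$h\in K$, the \emph{coherent vector} $\psi=h\psi_\nu$ has \emph{moment}
$x=h\diag(\nu)h^{-1}$, in the sense that
\begin{equation}\label{moment}
\ip{\zeta\psi,\psi}=i\,x(\zeta)\quad\text{for all }\zeta\in\mathfrak k\,.
\end{equation}
Let $\varpi_1,\varpi_2,\dots$ be the highest weights of the exterior powers of
the standard representations of the factors of $K$, and of their inverse
determinants. Every highest weight is a sum $\nu=\sum_sa_s\varpi_s$ with
$a_s\in\N$ and $\sum_sa_s\leq C|\nu|$. Realizing $V_\nu$ inside
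$\bigotimes_sV_{\varpi_s}^{\otimes a_s}$, we get for all $k\in K_\C$
\begin{equation}\label{mult}
\ip{k\psi,\psi}=\prod_s\ip{kh\psi_{\varpi_s},h\psi_{\varpi_s}}^{a_s}\,,\qquad
\|k\psi\|=\prod_s\|kh\psi_{\varpi_s}\|^{a_s}\,.
\end{equation}

A \emph{chain} is a sequence of closed subgroups
$K=K_0\supset K_1\supset\dots\supset K_l$, with $l\geq1$. For a point $x$ of the
coadjoint orbit $X_\lambda$ of $K$, let $x_j$ be its restriction to
$\mathfrak k_j$, let $M_j(x)$ be the ordered spectrum of $x_j$, and set
$M=(M_1,\dots,M_l)$. For highest weights $\nu=(\nu_1,\dots,\nu_l)$ of
$K_1,\dots,K_l$, let $\Pi_\nu$ be the product of the corresponding isotypic
projections of $V_\lambda$. These commute because the groups are nested, so that
the $\Pi_\nu$ are orthogonal projections with sum the identity.

We consider a second chain in $K$, whose data are denoted with a prime. We set
\begin{equation}\label{Gdef}
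G:=\prod_{j=1}^lK_j\times\prod_{j=1}^{l'}K'_j\,,\qquad m:=\dim G\,,
\end{equation}
and $T_\lambda(g):=\{(M(x),M'(gxg^{-1}))~|~x\in X_\lambda\}$ for $g\in K$.

\begin{theorem}\label{chainth}
There exist $R,c,C>0$, depending only on the two chains, such that the following
holds for every highest weight $\lambda$ of $K$ and every $g\in K$.

For every $(v,w)\in T_\lambda(g)$, there exist $\nu,\nu'$ with
\begin{equation}\label{chainlow}
|\nu-v|\leq R\,,\qquad|\nu'-w|\leq R\,,\qquad
\|\Pi'_{\nu'}\,g\,\Pi_\nu\|\geq c\,(1+|\lambda|)^{-m}\,.
\end{equation}
Conversely, for all $\nu,\nu'$ we have
\begin{equation}\label{chainup}
\|\Pi'_{\nu'}\,g\,\Pi_\nu\|\leq C(1+|\lambda|)^C
\exp\Big(-c\,\frac{\dist((\nu,\nu'),T_\lambda(g))^2}{1+|\lambda|}\Big)\,.
\end{equation}
\end{theorem}

\subsection{The lower bound}

Set $\nu_0=\lambda$. Given highest weights $\nu_j$ of $K_j$ and unit vectors
$\psi_j\in V_{\nu_j}$ for $0\leq j\leq l$, we define for
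$k=(k_1,\dots,k_l)\in\prod_jK_j$
\begin{equation}\label{udef}
u(k):=\Big(\prod_{j=1}^l\ip{k_{j+1}\psi_j,k_j\psi_j}\Big)\,k_1\psi_0
\in V_\lambda\,,\qquad\text{with }k_{l+1}:=1\,.
\end{equation}
We define $u'(k')\in V_\lambda$ in the same way from data for the second chain,
and consider the regular function on $G$ given by
\begin{equation}\label{Fdef}
F(k,k'):=\ip{g\,u(k),u'(k')}\,.
\end{equation}

\begin{prop}\label{windowprop}
For every finite-dimensional $A\subset\cR$, there exist $R,C>0$ depending only
on $A$ and on the chains, such that for all the data above and all $Q\in A$,
\begin{equation}
\Big|\int_GQF\Big|\leq C\,\|Q\|\,
\max_{|\mu-\nu|\leq R,\ |\mu'-\nu'|\leq R}\|\Pi'_{\mu'}\,g\,\Pi_\mu\|\,.
\end{equation}
\end{prop}

\begin{proof}
After enlarging $A$, we may assume that it is a tensor product of
finite-dimensional spaces $A_j$ and $\overline{A'_j}$ of functions on $K_j$ and
$K'_j$, each invariant under left translations. Expanding in a fixed basis, it
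is enough to treat $Q=\prod_jQ_j(k_j)\prod_j\overline{Q'_j(k'_j)}$ with all
factors bounded by $1$. Define operators $I_j(Q_j):V_{\nu_j}\to V_{\nu_{j-1}}$,
of norm at most $1$, by
\begin{equation}\label{Idef}
I_j(Q_j)\,\xi:=\int_{K_j}Q_j(k)\,\ip{\xi,k\psi_j}\,k\psi_{j-1}\,\dd k\,.
\end{equation}
By \eqref{udef}, we have $\int_GQF=\ip{g\xi,\xi'}$, where
$\xi=I_1(Q_1)\cdots I_l(Q_l)\psi_l$ and $\xi'$ is defined similarly.

The map $A_j\otimes V_{\nu_j}\to V_{\nu_{j-1}}$ defined by \eqref{Idef} is
$K_j$-equivariant, hence $K_i$-equivariant for all $i\geq j$. The highest
weights in the tensor product of $A_j$ with an irreducible representation
$V_\mu$ of $K_i$ are sums of $\mu$ and a weight of $A_j$. So $I_j(Q_j)$ shifts
the highest weights of $K_i$ by a bounded amount. Now
$I_{i+1}(Q_{i+1})\cdots I_l(Q_l)\psi_l$ belongs to $V_{\nu_i}$, so that all the
$K_i$-isotypic components of $\xi$ have highest weight at bounded distance from
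$\nu_i$. Thus $\xi=\sum_{|\mu-\nu|\leq R}\Pi_\mu\xi$ for a suitable $R$, and
likewise for $\xi'$. Both sums have a bounded number of terms, and
$\|\xi\|,\|\xi'\|\leq1$. This proves the result.
\end{proof}

\begin{proof}[Proof of \eqref{chainlow}]
Let $x\in X_\lambda$ satisfy $M(x)=v$ and $M'(gxg^{-1})=w$. For $0\leq j\leq l$,
write $x_j=h_j\diag(v_j)h_j^{-1}$ with $h_j\in K_j$ and $v_0=\lambda$. Let
$\nu_j$ be the highest weight obtained from $v_j$ by taking integer parts, and
set $\psi_j:=h_j\psi_{\nu_j}$. The moment $y_j$ of $\psi_j$ then satisfies
$|y_j-x_j|\leq C$. We do the same for the second chain at the point $gxg^{-1}$,
choosing $\psi'_0:=g\psi_0$. Then
\begin{equation}
F=\ip{g^{-1}k_1'^{-1}gk_1\psi_0,\psi_0}\,
\prod_{j=1}^l\ip{k_j^{-1}k_{j+1}\psi_j,\psi_j}\,
\prod_{j=1}^{l'}\overline{\ip{k_j'^{-1}k'_{j+1}\psi'_j,\psi'_j}}\,.
\end{equation}
By \eqref{mult}, this is a product $\prod_{i=1}^Nf_i^{a_i}$ with $N$ fixed,
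$|a|\leq C(1+|\lambda|)$ and $\|f_i\|=f_i(1)=1$. The $f_i$ are matrix
coefficients of finitely many fixed representations of $G$, so they belong to a
finite-dimensional space $B$ independent of $\lambda$, $g$ and $x$.

The variable $k_j$ occurs in two factors of $F$. By \eqref{moment}, the
derivative of $F$ at the identity along $\zeta\in\mathfrak k_j$ is
$i\,(y_{j-1}(\zeta)-y_j(\zeta))$. Since $x_{j-1}$ and $x_j$ agree on
$\mathfrak k_j$, this is at most $C|\zeta|$ in modulus. The same holds for the
variables $k'_j$, so that $|\dd F(1)|\leq C_0$ with $C_0$ depending only on the
chains. Corollary \ref{critcor} and Proposition \ref{windowprop} now give
\eqref{chainlow}.
\end{proof}

\subsection{The upper bound}

The following argument is standard in spectrum estimation, see \cite{KW01} and
\cite{FW20}. We include it in order to check uniformity.

\begin{proof}[Proof of \eqref{chainup}]
Let $\psi\in V_\lambda$ be a coherent vector with moment $x$. By \eqref{mult}
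and Taylor's formula, for $\zeta\in\mathfrak k_\C$ with $|\zeta|\leq1$ we have
\begin{equation}\label{taylor}
\log\|e^\zeta\psi\|\leq-x(\Im\zeta)+C|\lambda|\,|\zeta|^2\,,
\end{equation}
where the imaginary part is taken with respect to the real form $\mathfrak k$.
Let $\nu_j$ be a highest weight of $K_j$ occurring in $V_\lambda$, so that
$|\nu_j|\leq C|\lambda|$, and let $\Pi^+$ be the orthogonal projection onto the
highest weight vectors of that weight. If $\zeta$ belongs to the opposite Borel
subalgebra $\mathfrak b_-\subset\mathfrak k_{j,\C}$, then
$\Pi^+e^\zeta=e^{i\nu_j(\zeta)}\Pi^+$, where $\nu_j$ stands for $\diag(\nu_j)$.
Hence \eqref{taylor} gives
\begin{equation}
\|\Pi^+\psi\|\leq\exp\big(-(x_j-\nu_j)(\Im\zeta)+C|\lambda|\,|\zeta|^2\big)\,.
\end{equation}
The map $\Im:\mathfrak b_-\to\mathfrak k_j$ is onto, so we can take for
$\Im\zeta$ a small fixed multiple of the vector dual to
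$(x_j-\nu_j)/(1+|\lambda|)$, with $|\zeta|\leq C|\Im\zeta|$. The distance
between two Hermitian matrices is at least the distance between their ordered
spectra, so we obtain
\begin{equation}\label{gauss}
\|\Pi^+\psi\|\leq\exp\Big(-c\,\frac{|M_j(x)-\nu_j|^2}{1+|\lambda|}\Big)\,.
\end{equation}
By Schur's lemma, the isotypic projection of type $\nu_j$ equals
$\dim V_{\nu_j}\int_{K_j}h\,\Pi^+h^{-1}\,\dd h$. Applying \eqref{gauss} to the
vectors $h^{-1}\psi$, we see that $\|\Pi_\nu\psi\|$ satisfies the same bound for
each $j$, up to a polynomial factor in $1+|\lambda|$. Using Schur's lemma again,
we have
\begin{equation}
\|\Pi'_{\nu'}\,g\,\Pi_\nu\|\leq\dim V_\lambda
\int_K\|\Pi'_{\nu'}\,gk\psi_\lambda\|\,\|\Pi_\nu\,k\psi_\lambda\|\,\dd k\,.
\end{equation}
For every $x\in X_\lambda$, one of the numbers $|M_j(x)-\nu_j|$ and
$|M'_j(gxg^{-1})-\nu'_j|$ is at least $c\dist((\nu,\nu'),T_\lambda(g))$. This
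gives \eqref{chainup}.
\end{proof}

\section{Gelfand-Zetlin bases and $6j$-symbols}\label{GZsec}

\subsection{Proofs of Theorems \ref{mainth} and \ref{sixjth}}

Take both chains equal to \eqref{chain}, so that $K_j=U(n-j)$. The restriction
$x_j$ is then the leading principal submatrix of $x$ of size $n-j$, and $M$ is
the Gelfand-Zetlin system. The operator $\Pi_\nu$ is the projection onto
$\C e_\nu$ if $\nu\in\Gamma_\lambda$, and vanishes otherwise. The dimension of
the group \eqref{Gdef} is given by \eqref{mdef}. Theorem \ref{mainth} is
therefore a special case of Theorem \ref{chainth}.

To deduce Corollary \ref{criterion}, note that
$T_{p\lambda}(g)=p\,T_\lambda(g)$. So the first condition implies the second by
\eqref{mainlow}, and the second clearly implies the third. If the first
condition fails, then $(v,w)$ is at positive distance from the compact set
$T_\lambda(g)$, and \eqref{mainup} shows that $E_p^R(g,v,w)$ decays
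exponentially.

For Theorem \ref{sixjth}, we first replace the eigenvalues of each $Y_i$ by
their integer parts $\mu_i$, which moves each of the six spectra by a bounded
amount. We then apply \eqref{chainlow} with $K=U(n)^3$,
$\lambda=(\mu_1,\mu_2,\mu_3)$, $g=1$, and the two chains
\begin{equation}
K_1=\{(h,h,h')\}\supset K_2=\{(h,h,h)\}\qquad\text{and}\qquad
K'_1=\{(1,h,h)\}\,,
\end{equation}
for which $m=4n^2$. At $x=(Y_1,Y_2,Y_3)$, the map $M$ lists the spectra of
$Y_1+Y_2$, $Y_3$ and $Y_1+Y_2+Y_3$, while $M'$ gives the spectrum of $Y_2+Y_3$.
The non-zero projections of the first chain are of the form
$\Pi_{12}\Pi_{123}$, and those of the second are of the form $\Pi_{23}$. This
proves Theorem \ref{sixjth}. \qed

\subsection{Proof of Theorem \ref{rateth}}

We return to the chain \eqref{chain}. Let $v,w\in\Gamma_\lambda$, and choose
$x\in\Lambda_v$ and $x'\in\Lambda_w$. The rows $v_j$ of $v$ are highest weights,
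so there are coherent vectors $\psi_j\in V_{v_j}$ with moment exactly $x_j$. We
choose $\psi'_j\in V_{w_j}$ with moment $x'_j$ in the same way. With $u$ and
$u'$ given by \eqref{udef}, we set
\begin{equation}\label{fdef}
f_{g,v,w}(k,k'):=\ip{g\,u(k),u'(k')}\,,
\end{equation}
and abbreviate this function by $f$. It is a product of powers of minors by
\eqref{mult}. It satisfies $\|f\|\leq1$, and lies in a finite-dimensional space
depending only on $\lambda$. The proof will show that $\kappa(f)$ does not
depend on the choices made.

Replacing $\psi_j$ by $\psi_j^{\otimes p}\in V_{pv_j}$, and likewise for
$\psi'_j$, replaces $u$ by $u^{\otimes p}$ and $f$ by $f^p$. Theorem
\ref{dualth} with $N=1$ and Proposition \ref{windowprop} thus give $R_\lambda$
such that for all $R\geq R_\lambda$ and $p\in\N^*$,
\begin{equation}\label{ratelow}
E_p^R(g,v,w)\geq c\,p^{-m}\,\kappa(f)^{p+2m}\,.
\end{equation}
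The matching upper bound follows from the next two propositions. In both, the
constants may depend on $\lambda$, $v$ and $R$, and we take $p\geq2$ large
enough.

\begin{prop}\label{normprop}
We have $\int u(k)^{\otimes p}\,\dd k=\gamma_p\,e_{pv}$ with
$|\gamma_p|\geq p^{-C}$.
\end{prop}

\begin{proof}
The left-hand side equals $I_1\cdots I_{n-1}\psi_{n-1}^{\otimes p}$, where
$I_j:V_{pv_j}\to V_{pv_{j-1}}$ is the operator \eqref{Idef} with $Q_j=1$. Each
$I_j$ is $K_j$-equivariant, hence a multiple of an isometry. So this vector is a
multiple of $e_{pv}$, with norm $\prod_j\|I_j\|$. Computing the Hilbert-Schmidt
norm of $I_j$, we get
\begin{equation}\label{HS}
\|I_j\|^2\dim V_{pv_j}=\int_{K_j}\Phi^p\,\dd k\,,\qquad
\Phi(k):=\ip{k\psi_{j-1},\psi_{j-1}}\,\overline{\ip{k\psi_j,\psi_j}}\,.
\end{equation}
The stabilizer $S\subset K_j$ of $x_{j-1}$ consists of the unitary matrices
which commute with $x_j$ and fix the off-diagonal part of the last column of
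$x_{j-1}$. It is a product of unitary groups, hence connected. It acts on
$\psi_{j-1}$ and $\psi_j$ by characters, which have the same differential by
\eqref{moment} and therefore coincide. So $\Phi$ descends to $K_j/S$. At the
base point it equals $1$, and it is critical there by \eqref{moment}. Finally,
$k\mapsto\C\,k\psi_{j-1}$ embeds $K_j/S$ in projective space, so that
$|\Phi(k)|\leq1-c\dist(k,S)^2$. We conclude by \eqref{laplace} and \eqref{HS},
since $\dim V_{pv_j}$ is polynomial in $p$.
\end{proof}

\begin{prop}\label{shiftprop}
For every $\nu\in\Gamma_{p\lambda}$ with $|\nu-pv|\leq R$, we have
$e_\nu=P\,e_{pv}$ for some element $P$ of the enveloping algebra of
$\mathfrak{gl}_n$, with degree at most $C$ and coefficients at most $p^C$ in a
fixed basis.
\end{prop}

\begin{proof}
The entrywise minimum of two patterns is a pattern. If two distinct patterns
satisfy $\mu\leq\mu'$ entrywise, consider the positions where they differ, and
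pick one which is minimal for the partial order defined by the interlacing
inequalities. Lowering $\mu'$ by $1$ at that position gives a pattern again.
Hence $pv$ and $\nu$ are joined inside $\Gamma_{p\lambda}$ by a bounded number
of unit steps, and it is enough to treat one step.

By the formulas of Gelfand and Zetlin \cite[\S\,2]{Mol06}, the matrix units
$E_{k,k+1}$ and $E_{k+1,k}$ send $e_\mu$ to a combination of the vectors
$e_{\mu'}$, where $\mu'$ runs over the patterns obtained by raising,
respectively lowering, one entry of the row $\mu^{(k)}$ by $1$. The squared
modulus of each coefficient is a ratio of products of boundedly many non-zero
integers of size $O(p)$. Furthermore, the centre of the enveloping algebra of
$\mathfrak{gl}_k$ contains fixed elements acting on $e_{\mu'}$ by the elementary
symmetric polynomials in the integers $\mu'^{(k)}_i-i+1$. These eigenvalues are
integers of size $O(p^k)$, and they determine the row $\mu'^{(k)}$. Lagrange
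interpolation in these elements thus isolates any one of the terms $e_{\mu'}$,
with bounded degree and polynomially bounded coefficients.
\end{proof}

Let now $\nu,\nu'\in\Gamma_{p\lambda}$ be within distance $R$ of $pv$ and $pw$.
By Propositions \ref{normprop} and \ref{shiftprop}, we have
\begin{equation}
|\ip{ge_\nu,e_{\nu'}}|\leq p^C\,\Big|\int_G
\big\langle g\,P\,u(k)^{\otimes p},\,P'\,u'(k')^{\otimes p}\big\rangle\Big|\,,
\end{equation}
where $P$ and $P'$ have bounded degree and polynomially bounded coefficients. By
the Leibniz rule, they modify only a bounded number of tensor factors in each
term. The integrand is therefore of the form $Qf^{p-s}$, where $s$ is a fixed
integer and $Q$ belongs to a fixed finite-dimensional subspace of $\cR$, with
$\|Q\|\leq p^C$. For every cycle $\Sigma$ homologous to $G$, estimate
\eqref{easy} then gives
\begin{equation}
E_p^R(g,v,w)\leq C_\Sigma\,p^C\,\big(\max_\Sigma|f|\big)^{p-s}\,.
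\end{equation}
Hence $\limsup_pE_p^R(g,v,w)^{1/p}\leq\kappa(f)$. Together with
\eqref{ratelow}, this shows that the limit exists and equals $\kappa(f)$. We may
assume that $R_\lambda$ is at least the constant of Theorem \ref{mainth}, and
the last assertion of Theorem \ref{rateth} then follows from Corollary
\ref{criterion}. \qed

\end{document}
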